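\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathfrak G}
\newcommand{\p}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\DD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
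\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Tilting characters for symplectic current algebras]{Characters of tilting modules for\\ symplectic current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the graded character of every indecomposable tilting module for $\mathfrak{sp}_{2n}[t]$ in terms of coherent intersection cohomology. The filtration multiplicities are stable values of composition multiplicities of perverse coherent sheaves on the cone of nilpotent self--adjoint operators of a symplectic vector space. The same proof applies to the twisted current algebra of type $A_{2n-1}^{(2)}$, where it shows that all tilting characters are computed by a Kazhdan--Lusztig algorithm. We deduce closed formulae for three families of multiplicities, one of which extends the formula of Bennett and Chari for $\mathfrak{sl}_2[t]$ to every rank.
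\end{abstract}
\maketitle

\section*{Introduction}

Graded representations of a current algebra form a highest weight category in an extended sense, whose standard and costandard objects come from the local and global Weyl modules \cite{CI}, \cite{Kh}, \cite{Kl}. Bennett and Chari \cite{BC1} constructed indecomposable tilting modules $T(\lambda,r)$ in this category. Their construction is an infinite sequence of extensions of unknown size, and so it leaves open the basic problem of any tilting theory, that of finding the characters. They solved this problem for $\mathfrak{sl}_2[t]$ in \cite{BC2} by identifying the tilting modules with exterior powers. Related families in higher rank were studied in \cite{BJ}, and the abstract theory was developed further by Fujita \cite{F}.

This paper gives a character formula, for all ranks and all highest weights, for two series of current algebras: $\mathfrak{sp}_{2n}[t]$, and the twisted current algebra of $\mathfrak{sl}_{2n}$. In both, the grade zero piece is $\mathfrak{sp}_{2n}$. The answer involves a second group $G=Sp_{2m}$, whose rank depends on the highest weight. This group acts on the cone $\cN$ of nilpotent self--adjoint operators in the untwisted case, and of nilpotent skew--adjoint operators in the twisted case. We prove that the costandard multiplicities of $T(\lambda,r)$ are the stable values, as $m$ grows, of the multiplicities of simple perverse coherent sheaves in certain explicit sheaves on $\cN$. When the two weights have the same first coordinate no limit is needed, and the formula comes from an identification of the Ringel dual category.

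In the twisted case $\cN$ is the usual nilpotent cone, and a theorem of Bezrukavnikov turns our formula into a recursion on Hall--Littlewood polynomials. In the untwisted case we evaluate it for three families. The results are a $q$--analogue of Kostant's partition function, Kostka--Foulkes polynomials, and a fermionic sum for the whole character of $T(a\omega_1,r)$.

The proof has three steps. Skew Howe duality \cite{H}, with the variable $t$ replaced by a matrix, turns a quotient of the category of graded modules into a category of equivariant coherent sheaves. Next we show that tensoring with a tilting module and taking invariants is exact for the perverse $t$--structure, and counts the occurrences of one simple object. Finally we recover the weights lost in the quotient by passing from rank $n$ to rank $n+1$.

The geometric part is modelled on Bezrukavnikov's treatment of the nilpotent cone \cite{B1}, which was continued in \cite{A}, \cite{M} and adapted to the exotic nilpotent cone in \cite{Nan}. The sheaves that we use in the untwisted case were studied by Panyushev \cite{P}. On the level of characters, relations between Kirillov--Reshetikhin crystals and $q$--weight multiplicities of a second classical group appear in \cite{LOS}, \cite{CKL}. Howe dualities for current and loop algebras of type $A$ are the subject of \cite{FKM}, \cite{CHNT}.

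Two limitations should be stated. We do not treat other current algebras. And for $\mathfrak{sp}_{2n}[t]$ the general answer is geometric: we do not know whether a Kazhdan--Lusztig recursion computes it.

\section{Preliminaries}

\subsection{} We work over $\C$. For a graded space $M=\bigoplus M[r]$ we set $\dim_qM=\sum\dim M[r]q^r$, and $\tau_r$ is the shift which multiplies $\dim_q$ by $q^r$. The symbols $\Hom$ and $\Ext^i$ denote graded spaces, $\Hom(M,M')[r]$ consisting of the maps which raise the grade by $r$. For a partition $\lambda$ we write $|\lambda|$ for its size and $\lambda'$ for its conjugate. We put $(q)_k=(1-q)\cdots(1-q^k)$.

\subsection{} Let $F$ be a symplectic space of dimension $2n$, let $a\mapsto a^*$ be the adjoint on $\End F$, and let $\g=\mathfrak{sp}(F)$. Throughout, $\G$ is one of the graded Lie algebras
$$\g[t]\quad(\text{the untwisted case}),\qquad \{a(t)\in\mathfrak{sl}(F)[t]:a(t)^*=-a(-t)\}\quad(\text{the twisted case, }n\ge2).$$
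The set $P^+$ of dominant weights of $\g$ consists of the partitions $\lambda=(\lambda_1,\dots,\lambda_n)$, and $\omega_i=(1^i)$. We have $\mu\le\lambda$ iff all partial sums of $\lambda-\mu$ are nonnegative and $|\lambda|-|\mu|$ is even. The simple $\g$--module of highest weight $\lambda$ is $V(\lambda)$. We set $V_i=V(\omega_i)$ in the untwisted case and $V_i=\bigwedge^iF$ in the twisted case. Evaluation at $t=x$ makes $V_i$ into a $\G$--module $V_i(x)$.

\subsection{}\label{known} The global Weyl module $W(\lambda)$ is the largest quotient of $\U(\G)\otimes_{\U(\g)}V(\lambda)$ whose $\g$--constituents $V(\mu)$ all satisfy $\mu\le\lambda$. Set $\A_\lambda=\End W(\lambda)$. The local Weyl module is $\Delta(\lambda)=W(\lambda)\otimes_{\A_\lambda}\C$, and $\nabla(\lambda,r)=\tau_r(W(\lambda)^*)$, where $*$ is the restricted dual.

For a finite lower set $\Gamma\subset P^+$, let $\U_\Gamma$ be the quotient of $\U(\G)$ by the ideal generated by the annihilator of $\bigoplus_{\lambda\in\Gamma}V(\lambda)$ in $\U(\g)$. Its modules are the $\G$--modules which are sums of the $V(\lambda)$, $\lambda\in\Gamma$, over $\g$. We need the following known facts; see \cite{CI}, together with \cite{Nao} and \cite{FK} for part (ii).

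\begin{thm} Let $\lambda\in P^+$ and $m=\lambda_1$.
\begin{enumerate}
\item[(i)] The action of the diagonal matrices of $\G$ on the highest weight vector of $\bigotimes_{a=1}^mV_{\lambda'_a}(x_a)$ identifies $\A_\lambda$ with the ring of invariants in $\C[x_1,\dots,x_m]$ of a reflection group. This group is generated by the permutations which fix $\lambda'$ and, in the twisted case, the sign changes of the $x_a$ with $\lambda'_a=n$.
\item[(ii)] $W(\lambda)$ is free of finite rank over $\A_\lambda$, and $\Delta(\lambda)\cong\bigotimes_aV_{\lambda'_a}$ as $\g$--modules.
\item[(iii)] If $\lambda\in\Gamma$, the kernel of $\U_\Gamma\otimes_{\U(\g)}V(\lambda)\to W(\lambda)$ has a finite filtration with quotients $\tau_rW(\mu)$, $\lambda<\mu\in\Gamma$. The multiplicity of $\tau_rW(\mu)$ is that of $V(\lambda)$ in $\Delta(\mu)[r]$.\qed
\end{enumerate}
\end{thm}

\subsection{}\label{cone} Let $E$ be a symplectic space of dimension $2m\ge2$ and $G=Sp(E)$. Dominant weights of $G$ are partitions with at most $m$ parts. We denote them by $\xi,\eta,\zeta$, order them as above, and write $E(\xi)$ for the simple modules. Put
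$$\p=\{x\in\End E:x^*=x\}\quad(\text{untwisted}),\qquad \p=\{x\in\End E:x^*=-x\}\quad(\text{twisted}).$$
The nonzero weights of $\p$ have multiplicity one. They are the short roots of $G$ in the first case and all roots in the second. Let $\Sigma$ be the set of positive ones.

Let $R=\C[\p]$, with linear functions in grade one, and $Z=R^G$. We recall from \cite{Ko}, \cite{KR} that $Z$ is the polynomial ring on $\tr x^k$ (untwisted) or $\tr x^{2k}$ (twisted), $1\le k\le m$. Moreover, for a finite--dimensional $G$--module $L$,
\begin{equation}\label{rank}(L\otimes R)^G\ \text{ is free over $Z$ of rank }\dim L^{G_0},\end{equation}
where $G_0=(SL_2)^m$ in the untwisted case and $G_0$ is a maximal torus in the twisted case.

The cone $\cN$ of nilpotent elements has codimension $m$ in $\p$. It consists of finitely many $G$--orbits, one of which is dense, and all of them have even dimension. Indeed, in the twisted case they are symplectic. In the untwisted case an orbit has Jordan type $(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$ for a partition $\nu$ of $m$, and dimension $2(m^2-\sum(\nu'_i)^2)$.

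\subsection{}\label{perv} Let $\cD$ be the bounded derived category of finitely generated graded $G$--equivariant $R$--modules, which we regard as sheaves on $\p$. Let $\cD_\cN$ consist of the objects whose cohomology is set--theoretically supported on $\cN$. Put $\cF^\vee=R\mathcal Hom_R(\cF,R)$ and $\DD\cF=\cF^\vee[m]$. By \cite{AB}, the subcategories
$${}^p\cD^{\le0}=\{\cF\in\cD_\cN:\codim_\cN\supp H^i(\cF)\ge2i\text{ for all }i\},\qquad {}^p\cD^{\ge0}=\DD({}^p\cD^{\le0})$$
define a $t$--structure on $\cD_\cN$. Its heart $\cP$ is the category of perverse coherent sheaves. The simple objects of $\cP$ are the intermediate extensions $\IC(O,\mathcal V)$, where $O$ is an orbit and $\mathcal V$ is an irreducible $G\times\C^\times$--equivariant vector bundle on $O$. Such an object is supported on the closure of $O$, and restricts to $\mathcal V[-\frac12\codim_\cN O]$ away from the boundary of $O$.

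\section{The main result}

\subsection{}\label{deft} Consider graded $\G$--modules with finite--dimensional graded pieces and grades bounded above. A $\nabla$--filtration is a finite filtration whose quotients are direct sums of modules $\nabla(\mu,s)$. The tilting module $T=T(\lambda,r)$ is the indecomposable module with the following properties:
\begin{itemize}
\item it has a $\nabla$--filtration involving only weights $\mu\le\lambda$;
\item the top grade of its $\lambda$--weight space is $r$;
\item $\Ext^1(T,\nabla(\mu,s))=0$ for all $\mu,s$.
\end{itemize}
Existence and uniqueness are proved in Section \ref{trunc}. In the untwisted case the modules of \cite{BC1} have these properties, by \cite[Theorem 2.7, Lemma 3.9, Corollary 4.2]{BC1} and \cite{CI}. We have $T(\lambda,r)=\tau_rT(\lambda,0)$, and the characters of the $\nabla(\mu,s)$ are given by specialized Macdonald polynomials \cite{CI}. The character problem is therefore to find the Laurent series
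$$t_{\lambda\mu}(q)=\sum_r[T(\lambda,0):\nabla(\mu,-r)]\,q^r,\qquad\mu\le\lambda.$$

\subsection{}\label{simple} Let $B\subset G$ be the Borel subgroup with negative roots and let $\p^-$ be the sum of the negative weight spaces of $\p$. Let $\pi:\widetilde\cN=G\times_B\p^-\to\p$ be the natural map. Write $\cO(\xi)$ for the line bundle on $G/B$ whose space of sections is $E(\xi)$, and also for its pull--back to $\widetilde\cN$. Set
$$\cA_\xi=R\pi_*\cO(\xi)\in\cD_\cN,$$
graded so that $E(\xi)$ lies in grade zero.

\begin{prop} The object $\cA_\xi$ is a sheaf and belongs to $\cP$. In $\cP$ it has finite length and a simple socle $\IC_\xi$, and its other composition factors are grade shifts of the $\IC_\eta$ with $\eta<\xi$. Every simple object of $\cP$ is isomorphic to $\tau_r\IC_\xi$ for a unique pair $(\xi,r)$.
\end{prop}

In the twisted case this is due to Bezrukavnikov \cite{B1}; both cases will come out of the proof of the main theorem. Define
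$$d_{\eta\xi}(q)=\sum_r[\cA_\xi:\tau_r\IC_\eta]\,q^r.$$

\subsection{}\label{main} For $\lambda\in P^+$ and $m\ge\lambda_1$ we have a dominant weight of $Sp_{2m}$,
$$\lambda^{[m]}=(n-\lambda'_m,\dots,n-\lambda'_1).$$

\begin{thm} Let $\mu\le\lambda$ be in $P^+$, with $\lambda\ne0$.
\begin{enumerate}
\item[(i)] If $\lambda_1=\mu_1=m$, then $t_{\lambda\mu}(q)=d_{\lambda^{[m]}\mu^{[m]}}(q)$.
\item[(ii)] In general,
$$t_{\lambda\mu}(q)=\lim_{m\to\infty}d_{\lambda^{[m]}\mu^{[m]}}(q).$$
More precisely, let $\ell$ be the number of dominant weights $\nu\le\lambda$ and let $c$ be the largest grade occurring in the corresponding modules $\Delta(\nu)$. If $m\ge\lambda_1+2c$, the coefficients of $q^r$ in $t_{\lambda\mu}$ and $d_{\lambda^{[m]}\mu^{[m]}}$ agree for $r\le m-\lambda_1-2c\ell$.
\end{enumerate}
\end{thm}

\subsection{}\label{kl} Suppose that we are in the twisted case. Let $q=v^2$, and let $s(\xi)$ be $m$ plus the number of positive roots of $G$ orthogonal to $\xi$. Consider the normalized Hall--Littlewood polynomials
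$$a_\xi=v^{-s(\xi)}(1-q)^m\sum_w w\Big(x^\xi\prod_{\alpha>0}\frac{1-qx^{-\alpha}}{1-x^{-\alpha}}\Big),$$
where $w$ runs over the Weyl group of $G$. Ostrik \cite{O} showed that there are unique elements $c_\xi$ with
$$c_\xi\in a_\xi+\sum_{\eta<\xi}v^{-1}\Z[v^{-1}]\,a_\eta,\qquad c_\xi(x;v^{-1})=(-1)^mc_\xi(x;v).$$
They are computed by the usual Kazhdan--Lusztig recursion. Write $a_\xi=\sum_\eta p_{\eta\xi}(v)c_\eta$. For example, if $m=1$ then $a_2=c_2+v^{-1}c_0$.

\begin{thm} In the twisted case,
$$t_{\lambda\mu}(v^2)=\lim_{m\to\infty}v^{s(\mu^{[m]})-s(\lambda^{[m]})}\,p_{\lambda^{[m]}\mu^{[m]}}(v),$$
with the range of stability given in Theorem \ref{main}. If $\lambda_1=\mu_1$, the term $m=\lambda_1$ is already equal to the limit.
\end{thm}

\subsection{}\label{explicit} Our last result gives closed formulae.

\begin{thm} Let $\mu\le\lambda$ and $k=(|\lambda|-|\mu|)/2$. In (i) and (ii) assume that $\lambda_1=\mu_1=m$, and put $\eta=\lambda^{[m]}$, $\xi=\mu^{[m]}$.
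\begin{enumerate}
\item[(i)] Suppose that every dominant $\zeta$ with $\eta\le\zeta\le\xi$ satisfies $\zeta_a-\zeta_{a+1}\ge2m$ for $1\le a\le m$, where $\zeta_{m+1}=0$. Then $t_{\lambda\mu}(q)$ is the coefficient of $x^{\xi-\eta}$ in $\prod_{\alpha\in\Sigma}(1-q^{-1}x^\alpha)^{-1}$.
\item[(ii)] In the untwisted case, if $\lambda=a\omega_i+b\omega_{i+1}$, then
$$t_{\lambda\mu}(q)=q^{-(m-1)k-\sum_j\binom{\eta'_j}2}\,K_{(|\eta|+k,k),\,\xi}(q),$$
where $K$ is the Kostka--Foulkes polynomial.
\item[(iii)] In the untwisted case, if $\lambda=a\omega_1$, then for every $\mu\le\lambda$,
$$t_{\lambda\mu}(q)=\sum_{\substack{0=k_0\le k_1\le\dots\le k_n\\ k_1+\dots+k_n=k}}\frac{q^{\frac12\left(\sum_i(\mu_i+k_i)^2+\sum_ik_i^2-a^2\right)}}{(q)_{k_1-k_0}\cdots(q)_{k_n-k_{n-1}}}.$$
\end{enumerate}
\end{thm}

For $n=1$, part (iii) gives $q^{k(k-a)}/(q)_k$, which is the formula of \cite{BC2}.

\section{Tilting modules for truncated algebras}\label{trunc}

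In this section we construct tilting modules by minimal extensions, following Ringel \cite{R} and Fujita \cite{F}. We then prove that their multiplicities in low grades depend only on the low grades of the algebra.

\subsection{}\label{adm} Let $H$ be a nonnegatively graded algebra with finite--dimensional graded pieces. Suppose that $H[0]$ is semisimple, with simple modules $V(\lambda)$ indexed by a finite poset $\Gamma$. All $H$--modules are graded, bounded below, and have finite--dimensional graded pieces. Let $P(\lambda)=H\otimes_{H[0]}V(\lambda)$. Let $W(\lambda)=P(\lambda)/N(\lambda)$ be its largest quotient with constituents $V(\mu)$, $\mu\le\lambda$, and let $\A_\lambda=\End W(\lambda)$, a connected graded algebra.

We call $H$ \emph{admissible} if each $N(\lambda)$ has a finite filtration with quotients $\tau_rW(\mu)$, $\mu>\lambda$. Then $W(\lambda)$ has a finite resolution by finitely generated projective modules, which starts with $P(\lambda)$ and otherwise involves only shifts of $P(\mu)$, $\mu>\lambda$. Hence
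\begin{equation}\label{van}\Ext^{>0}(W(\lambda),M)=0\quad\text{if $M$ has no constituent $V(\mu)$ with $\mu>\lambda$.}\end{equation}

\subsection{}\label{constr} Let $H$ be admissible. List the elements $\le\lambda$ as $\lambda=\lambda^0,\lambda^1,\dots$, so that $\lambda^i>\lambda^j$ implies $i<j$. Put $X_0=W(\lambda)$. Given $X_{j-1}$, choose a minimal graded space of generators $M_j$ of the $\A_{\lambda^j}$--module $Y_j=\Ext^1(W(\lambda^j),X_{j-1})$. Form the extension
$$0\to X_{j-1}\to X_j\to M_j\otimes W(\lambda^j)\to0$$
whose connecting map $M_j\otimes\A_{\lambda^j}\to Y_j$ is the projective cover. Let $X(\lambda)$ be the last of these modules. Put $t^H_{\lambda\lambda}=1$ and $t^H_{\lambda\lambda^j}=\dim_qM_j$.

\begin{prop} The module $X(\lambda)$ is indecomposable and $\Ext^{>0}(W(\mu),X(\lambda))=0$ for all $\mu$. Conversely, let $X'$ be indecomposable with $\Ext^1(W(\mu),X')=0$ for all $\mu$. If $X'\supset W(\lambda)$ and the quotient has a finite filtration by modules of the form $M\otimes W(\mu)$, then $X'\cong X(\lambda)$.
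\end{prop}
\begin{proof} The long exact sequence and \eqref{van} give $\Ext^1(W(\lambda^i),X_j)=0$ for $i\le j$. For $\mu\nleq\lambda$ we apply \eqref{van} directly. The higher groups vanish by induction, since $\Ext^{i+1}(W(\mu),-)=\Ext^i(N(\mu),-)$ for $i\ge1$.

We claim that an endomorphism $f$ of $X(\lambda)$ of grade zero which is bijective on $X_0$ is bijective. It preserves $X_j$, which is generated by the isotypic components of types $\lambda^0,\dots,\lambda^j$. If $f$ is bijective on $X_{j-1}$, then it is bijective on $Y_j$. It is therefore bijective on the projective cover $\Hom(W(\lambda^j),X_j/X_{j-1})$ of $Y_j$, and so on $X_j/X_{j-1}$. This proves the claim. Since $V(\lambda)$ occurs once in $X(\lambda)[0]$, the claim applied to a projection shows that $X(\lambda)$ is indecomposable.

Finally, the vanishing of $\Ext^1$ allows us to extend the identity of $W(\lambda)$ to maps $X(\lambda)\to X'\to X(\lambda)$. The composite is bijective, so $X(\lambda)$ is a summand of $X'$.
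\end{proof}

\subsection{}\label{corner} By Theorem \ref{known} the algebra $\U_\Gamma$ is admissible. The module $X(\lambda)$ does not depend on $\Gamma$, because $\U_\Gamma$--modules are closed under extensions. The proposition shows that $X(\lambda)^*$ is the unique module with the properties required of $T(\lambda,0)$; here we use \eqref{van} to move $W(\lambda)$ to the bottom of a filtration. Thus $t_{\lambda\mu}=t^{\U_\Gamma}_{\lambda\mu}$.

Let $h$ be the element of the Cartan subalgebra of $\g$ with $\lambda(h)=\lambda_1$. Suppose that $\lambda_1\le m$ for all $\lambda\in\Gamma$, and let $e\in\U_\Gamma[0]$ be the idempotent which projects onto the $m$--eigenspace of $h$. Then $eV(\lambda)\ne0$ iff $\lambda_1=m$, and these weights form an upper set in $\Gamma$. Apply the exact functor $M\mapsto eM$ to the filtrations and resolutions of Section \ref{adm}. We find that $H=e\U_\Gamma e$ is admissible, with modules $eP(\lambda)$, $eW(\lambda)$ and with the same algebras $\A_\lambda$, and that $\Ext^i(W(\lambda),M)=\Ext^i_H(eW(\lambda),eM)$ if $\lambda_1=m$. Listing the weights with first coordinate $m$ first in Section \ref{constr}, we get
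\begin{equation}\label{same}t_{\lambda\mu}=t^H_{\lambda\mu}\qquad\text{if }\lambda_1=\mu_1=m.\end{equation}

Let $\mathfrak L$ be the centralizer of $h$ in $\G$. An element $u\in\G$ satisfies $ue=0$ if its $h$--weight is positive, and $eu=0$ if it is negative. By the PBW theorem, $H$ is a quotient of $\U(\mathfrak L)$.

\subsection{}\label{approx}
\begin{prop} Let $H'\to H$ be a surjection of admissible algebras with the same poset $\Gamma$, which is bijective in grades $\le d$. Suppose that only shifts $\tau_r$ with $r\le c$ occur in the filtrations of the modules $N'(\mu)$ and $N(\mu)$, and that $d\ge2c$. Then the coefficients of $q^r$ in $t^{H'}_{\lambda\mu}$ and $t^H_{\lambda\mu}$ agree for $r\le d-2c|\Gamma|$.
\end{prop}
\begin{proof} We have $W(\mu)=H\otimes_{H'}W'(\mu)$. So $W'(\mu)\to W(\mu)$ and $N'(\mu)\to N(\mu)$ are bijective in grades $\le d$, and $\A'_\mu\to\A_\mu$ is onto. The filtrations show that $N(\mu)$ has generators in grades $\le c$ and relations in grades $\le2c$. Therefore
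$$\Hom(N(\mu),M)[r]=\Hom\big(N(\mu)/N(\mu)_{>2c},\,M/M_{>r+2c}\big)[r],$$
and likewise for $N'(\mu)$. Now $\Ext^1(W(\mu),M)$ is the cokernel of $\Hom(P(\mu),M)\to\Hom(N(\mu),M)$. We draw three conclusions.
\begin{enumerate}
\item[(a)] For an $H$--module $M$ we have $\Ext^1_H(W(\mu),M)=\Ext^1_{H'}(W'(\mu),M)$.
\item[(b)] A map $M'\to M$ which is bijective in grades $\le b$ induces a bijection on $\Ext^1_{H'}(W'(\mu),-)$ in grades $\le b-2c$.
\item[(c)] The spaces $X'_j$ and $M'_j$ are concentrated in grades $\ge-cj$.
\end{enumerate}

We construct maps $X'_j\to X_j$ which are bijective in grades $\le d-2cj$, starting from $W'(\lambda)\to W(\lambda)$. Given the map for $j-1$, statements (a) and (b) provide a map $Y'_j\to Y_j$ which is bijective in grades $\le d-2cj$. Its reduction $M'_j\to M_j$ modulo the augmentation ideal of $\A'_{\lambda^j}$ is bijective in the same grades.

By (a) we have $\Ext^1_{H'}(W'(\lambda^j),X_j)=0$, so the given map extends to $X'_j\to X_j$. The induced map on quotients factors as
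$$M'_j\otimes W'(\lambda^j)\to M'_j\otimes W(\lambda^j)\to M_j\otimes W(\lambda^j).$$
The first arrow is bijective in grades $\le d-cj$ by (c). The second comes from a map of free $\A_{\lambda^j}$--modules, which reduces to $M'_j\to M_j$ by naturality of the connecting maps. It is thus bijective in grades $\le d-2cj$. This completes the induction, and the maps $M'_j\to M_j$ give the result.
\end{proof}

\section{Skew Howe duality with a matrix parameter}

In this section $m$ is fixed, $\Gamma=\{\lambda\in P^+:\lambda_1\le m\}$ and $H=e\U_\Gamma e$.

\subsection{}\label{order} For $\lambda\in\Gamma$, $\eta=\lambda^{[m]}$ and $1\le j\le n$ we have
$$\lambda_1+\dots+\lambda_j=mj-\sum_a\max(\eta_a-n+j,0).$$
The partial sums of a partition $\eta$ are at most those of $\xi$ iff $\sum_a\max(\eta_a-s,0)\le\sum_a\max(\xi_a-s,0)$ for all $s\ge0$. It follows that $\mu\le\lambda$ iff $\lambda^{[m]}\le\mu^{[m]}$. In particular, $\lambda\mapsto\lambda^{[m]}$ is an order--reversing bijection from the weights with $\lambda_1=m$ onto the lower set $\Xi_n=\{\xi:\xi_1<n\}$.

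\subsection{} The space $E\otimes F$ is orthogonal. Let $\bS$ be the simple module for its Clifford algebra. Skew Howe duality \cite{H} states that
\begin{equation}\label{howe}\bS\cong\bigoplus_{\lambda\in\Gamma}E(\lambda^{[m]})\otimes V(\lambda)\end{equation}
as a module for $G$ and $\g$. If $at^k\in\G$ and $x\in\p$, then $x^k\otimes a\in\mathfrak{so}(E\otimes F)$. Regarding this element as a function of $x$, we obtain a homomorphism of graded Lie algebras $\G\to(\mathfrak{so}(E\otimes F)\otimes R)^G$. This makes $\bS\otimes R$ a $\U_\Gamma$--module and gives a homomorphism
\begin{equation}\label{hom}H\longrightarrow(\End(e\bS)\otimes R)^G.\end{equation}

Write $F=\C f\oplus F'\oplus\C f'$, where $h$ acts on the summands by $1,0,-1$. Then $\bS=\bigwedge(E\otimes f)\otimes\bS'$, with $\bS'$ the simple module for the Clifford algebra of $E\otimes F'$. An element $y\in\mathfrak{gl}(E\otimes f)\subset\mathfrak{so}(E\otimes F)$ acts on the first factor by its natural action minus $\frac12\tr y$. Hence $e\bS=\bigwedge^{2m}(E\otimes f)\otimes\bS'\cong\bS'$, and $ht^k\in\G$ acts on $e\bS\otimes R$ by $\frac12\tr x^k$.

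For $1\le k\le m$ put $z_k=ht^k$ in the untwisted case and $z_k=ht^{2k}$ in the twisted case. These elements are central in $\mathfrak L$, and \eqref{hom} sends them to free generators of $Z$. We thus regard $Z$ as a central subalgebra of $H$.

\subsection{}\label{iso}
\begin{prop} The map \eqref{hom} is an isomorphism. The algebra $H$ and the modules $eW(\lambda)$ are free of finite rank over $Z$.
\end{prop}
\begin{proof} The algebra $\End(e\bS)$ is the Clifford algebra of $E\otimes F'$. So the target of \eqref{hom} has a filtration with associated graded algebra $(\bigwedge(E\otimes F')\otimes R)^G$. By the first fundamental theorem for $G$, the latter is spanned by complete contractions. A contraction is a product of closed chains, which are traces of powers of $x$, and of chains joining two exterior variables. A chain of the second kind is an element $x^k\otimes a$ of $\bigwedge^2(E\otimes F')\otimes R=\mathfrak{so}(E\otimes F')\otimes R$, with $a\in\End F'$.

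All these elements come from $Z$ and $\mathfrak L$. When $k$ is odd in the twisted case, we make $a$ traceless by adding a scalar on $\C f\oplus\C f'$; this does not affect the action on $e\bS\otimes R$, because $\tr x^k=0$. Hence \eqref{hom} is onto.

Let $\lambda_1=m$. By Theorem \ref{known}(i), $z_k$ acts on $eW(\lambda)$ as the power sum of degree $k$, respectively $2k$, in $\A_\lambda$. So $\A_\lambda$ is free of finite rank over $Z$, this rank being the index of one reflection group in the other. By Theorem \ref{known}(ii),(iii), the modules $eW(\lambda)$ and $H$ are also free, and
$$\operatorname{rank}_ZH=\sum_{\lambda_1=m}(\dim e\Delta(\lambda))^2\operatorname{rank}_Z\A_\lambda=\Big(\sum_{i=1}^nb_i(\dim V'_{i-1})^2\Big)^m.$$
Here $V'_{i-1}$ is the analogue of $V_{i-1}$ for $F'$, which is the $1$--eigenspace of $h$ in $V_i$. The number $b_i$ is $2$ if $i<n$ in the twisted case, and is $1$ otherwise.

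On the other hand, $\bS'\cong(\bigwedge F')^{\otimes m}$ as a module for $(SL_2)^m\subset G$. The multiplicity spaces of $SL_2$ in $\bigwedge F'$ are the trivial and the fundamental modules of $\mathfrak{sp}(F')$. The weight spaces of its maximal torus are the $\bigwedge^jF'$, $0\le j\le2n-2$. In both cases the displayed number is therefore $\dim\End(e\bS)^{G_0}$. By \eqref{rank}, the map \eqref{hom} is a surjection of free $Z$--modules of the same finite rank.
\end{proof}

\subsection{}\label{equiv} The modules $P_\xi=E(\xi)\otimes R$ are projective and satisfy $P_\xi^\vee\cong P_\xi$. Let $\cD_{\le\xi}$, $\cD_{<\xi}$ and $\cD_n$ be the full triangulated subcategories of $\cD$ generated by the $\tau_rP_\eta$ with $\eta\le\xi$, $\eta<\xi$ and $\eta\in\Xi_n$ respectively. They are stable under $\vee$. By the syzygy theorem, every object of $\cD$ lies in $\cD_n$ for large $n$.

Consider the exact functor $\Phi(M)=(e\bS\otimes M)^G$ to $H$--modules. By Proposition \ref{iso} it sends $(e\bS)^*\otimes R$ to $H$ and is bijective on the endomorphisms of this object. By \eqref{howe} it sends $P_{\lambda^{[m]}}$ to $eP(\lambda)$ when $\lambda_1=m$. Hence \emph{$\Phi$ is an equivalence from $\cD_n$ to the category of perfect complexes of graded $H$--modules}.

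\section{The sheaves $\cA_\xi$}

\subsection{}\label{tri}
\begin{lem} We have $\cA_\xi\in\cD_{\le\xi}$. Moreover $\RHom(P_\eta,\cA_\xi)$ is zero unless $\eta\ge\xi$, and is $\C$ if $\eta=\xi$.
\end{lem}
\begin{proof} Resolve $\cO_{\widetilde\cN}(\xi)$ on $G/B\times\p$ by the Koszul complex. Its terms are filtered by shifts of line bundles $\cO(\xi-\sigma)$, where $\sigma$ is a sum of distinct positive roots. Let $\rho$ be the half sum of the positive roots. By Bott's theorem, the direct image of such a bundle is zero or a shift of $P_\eta$, where $\eta+\rho=w\xi+w(\rho-\sigma)$ for some $w$. As $\rho-\sigma$ is a weight of $E(\rho)$, we get $\eta\le\xi$.

The grade $k$ part of $\cA_\xi$ is $R\Gamma(G/B,\cO(\xi)\otimes S^k(\p^-)^*)$. This bundle is filtered by the $\cO(\xi+\beta)$, where $\beta$ is a sum of $k$ positive roots. By Bott's theorem $\cO(\xi+\beta)$ can only contribute $E(\eta)$ with $\eta\ge\xi+\beta$. The second statement follows.
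\end{proof}

\subsection{}\label{local}
\begin{lem} If $\mu_1=m$ and $\xi=\mu^{[m]}$, then $\Phi(\cA_\xi)\cong e\Delta(\mu)$. Every $\cA_\xi$ is a sheaf.
\end{lem}
\begin{proof} Put $C=\Phi(\cA_\xi)$. By Lemma \ref{tri}, $C$ lies in the triangulated category $\mathcal T$ generated by the shifts of the $eP(\nu)$, $\nu\ge\mu$. Also $\RHom(eP(\nu),C)$ is zero for $\nu>\mu$ and is $\C$ for $\nu=\mu$. Hence $\RHom(eW(\mu),C)=\C$, and adjunction gives a morphism
$$e\Delta(\mu)=eW(\mu)\otimes^L_{\A_\mu}\C\to C.$$
It becomes an isomorphism under $\RHom(eP(\nu),-)$ for all $\nu\ge\mu$. The Koszul resolution of $\C$ shows that $e\Delta(\mu)\in\mathcal T$. So the cone lies in $\mathcal T$ and is orthogonal to its generators, and is therefore zero.

The object $\cA_\xi$ does not depend on $n$, and a nonzero module $M$ has $\Phi(M)\ne0$ for large $n$. Since $\Phi$ is exact, $H^i(\cA_\xi)=0$ for $i\ne0$.
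\end{proof}

\subsection{}\label{isperv}
\begin{lem} The objects $\cA_\xi$ and $\DD\cA_\xi$ belong to $\cP$.
\end{lem}
\begin{proof} Being a sheaf, $\cA_\xi$ lies in ${}^p\cD^{\le0}$. We must prove the same for $\DD\cA_\xi$. Let $\delta=\dim\widetilde\cN-\dim\cN$. This is $m$ in the untwisted case and $0$ in the twisted case, so it is the number of positive roots outside $\Sigma$. Grothendieck duality gives $\DD\cA_\xi\cong R\pi_*\mathcal L[\delta]$ for a line bundle $\mathcal L$.

The part of $\widetilde\cN\times_\p\widetilde\cN$ lying over pairs of flags in relative position $w$ has dimension
$$\dim G/B+\operatorname{length}(w)+\dim(\p^-\cap w\p^-)\le\dim\widetilde\cN+\delta=\dim\cN+2\delta.$$
Hence $\dim\pi^{-1}(x)\le\delta+\frac12\codim_\cN O$ for $x$ in an orbit $O$. So $H^i(\DD\cA_\xi)=R^{i+\delta}\pi_*\mathcal L$ is supported on orbits of codimension at least $2i$.
\end{proof}

\section{The Ringel dual and proof of Theorem \ref{main}}

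\subsection{} Let $m$ and $H$ be as in Section 4. Since $H$ is finite over $Z$, the spaces $M_j$ of Section \ref{constr} are finite--dimensional. So the modules $eX(\lambda)$, $\lambda_1=m$, have finite filtrations by shifts of the $eW(\mu)$. They are perfect, and free of finite rank over $Z$. For $\eta=\lambda^{[m]}$, let $\cW_\eta$ and $\cX_\eta$ be the objects of $\cD_n$ which $\Phi$ sends to $eW(\lambda)$ and $eX(\lambda)$. Put
$$\cX=\bigoplus_{\eta\in\Xi_n}\cX_\eta,\qquad H^\dagger=\End\cX,\qquad\Psi_\eta(\cF)=\RHom(\cF^\vee,\cX_\eta),\qquad\Psi=\bigoplus_\eta\Psi_\eta.$$
The algebra $H^\dagger$ is the Ringel dual of $H$. The shifts of the $\cX_\eta$ generate $\cD_n$ by triangularity, and have no higher extensions by Proposition \ref{constr}. Hence $\Psi$ is a fully faithful functor from $\cD_n$ to the derived category of graded $H^\dagger$--modules.

The objects $\tau_r\cX_\eta$ are indecomposable and pairwise non--isomorphic. So the simple graded $H^\dagger$--modules are the shifts of one--dimensional modules $L_\eta$, on which the identity of $\cX_\eta$ acts as $1$. Thus if $\Psi(\cF)$ is a finite--dimensional module, then
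\begin{equation}\label{mult}\sum_r[\Psi(\cF):\tau_rL_\eta]\,q^r=\dim_q\Psi_\eta(\cF).\end{equation}

\subsection{}\label{two}
\begin{lem} Let $\lambda_1=\mu_1=m$, $\eta=\lambda^{[m]}$ and $\xi=\mu^{[m]}$. The complexes $\Psi_\eta(\cA_\xi)$ and $\Psi_\eta(\DD\cA_\xi)$ are finite--dimensional spaces in cohomological degree zero. They vanish unless $\eta\le\xi$ and are one--dimensional if $\eta=\xi$. Moreover $\dim_q\Psi_\eta(\cA_\xi)=t_{\lambda\mu}(q)$ if $\eta\le\xi$.
\end{lem}
\begin{proof} We first compute $\RHom(\cA_\xi^\vee,\cW_\zeta)$. We have $\cW_\zeta\in\cD_{\le\zeta}$ and $\RHom(\cA_\xi^\vee,P_\theta)=\RHom(P_\theta,\cA_\xi)$. So by Lemma \ref{tri} the complex vanishes unless $\xi\le\zeta$. It equals $\C$ if $\zeta=\xi$, because the cone of $P_\xi\to\cW_\xi$ lies in $\cD_{<\xi}$. On the other hand $\cA_\xi^\vee\in\cD_{\le\xi}$, and for $\theta\in\Xi_n$ we have $\RHom(P_\theta,\cW_\zeta)=0$ unless $\theta\ge\zeta$. So the complex also vanishes unless $\zeta\le\xi$. The filtration of $\cX_\eta$ and \eqref{same} now give all the assertions about $\cA_\xi$.

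Next put $Y=\Hom(eW(\mu),eX(\lambda))$. By Lemma \ref{local} and Proposition \ref{constr},
$$\Psi_\eta(\DD\cA_\xi)=\RHom(e\Delta(\mu),eX(\lambda))[m]=\RHom_{\A_\mu}(\C,Y)[m].$$
Apply $\Hom(-,eX(\lambda))$ to a finite projective resolution of $eW(\mu)$. We obtain an exact sequence $0\to Y\to C^0\to\dots\to C^k\to0$, in which the $C^i$ are free $Z$--modules of finite rank. So $Y$ is free of finite rank over $Z$, and $z_1,\dots,z_m$ is a regular sequence on $Y$. As $\A_\mu$ is a polynomial ring in $m$ variables, $\Ext^i_{\A_\mu}(\C,Y)$ is zero for $i\ne m$ and is finite--dimensional for $i=m$. Finally $Y=0$ unless $\mu\le\lambda$, and $Y=\A_\mu$ if $\mu=\lambda$.
\end{proof}

\subsection{}\label{ind}
\begin{lem} For $\xi\in\Xi_n$ there is an object $I_\xi\in\cP\cap\cD_{\le\xi}$ with $\Psi(I_\xi)\cong L_\xi$. The socle of $\Psi(\cA_\xi)$ is $L_\xi$, and the head of $\Psi(\DD\cA_\xi)$ is a shift of $L_\xi$. In $\cP$, the object $I_\xi$ is a subobject of $\cA_\xi$ and a quotient of a grade shift of $\DD\cA_\xi$.
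\end{lem}
\begin{proof} Assume the result for all $\eta<\xi$. Since $\Psi$ is fully faithful and $\cP$ is closed under extensions, any finite--dimensional module whose composition factors are shifts of the $L_\eta$, $\eta<\xi$, is the image of an object of $\cP\cap\cD_{<\xi}$.

By Lemma \ref{two} and \eqref{mult}, each of $\Psi(\cA_\xi)$ and $\Psi(\DD\cA_\xi)$ has exactly one composition factor which is not of this kind. It is $L_\xi$ for the first and some $\tau_rL_\xi$ for the second. For $\eta<\xi$, Lemma \ref{tri} gives
$$\Hom(I_\eta,\cA_\xi)=0,\qquad\Hom(\DD\cA_\xi,I_\eta)=\Hom(\DD I_\eta,\cA_\xi)=0.$$
This proves the statements on the socle and the head. They yield an object $I_\xi\in\cD_\cN\cap\cD_{\le\xi}$ with $\Psi(I_\xi)=L_\xi$, and distinguished triangles
$$I_\xi\to\cA_\xi\to C'\to,\qquad C''\to\DD\cA_\xi\to\tau_rI_\xi\to,$$
with $C',C''\in\cP$. By Lemma \ref{isperv}, the first triangle shows that $I_\xi\in{}^p\cD^{\ge0}$ and the second that $I_\xi\in{}^p\cD^{\le0}$. So both triangles are short exact sequences in $\cP$.
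\end{proof}

\subsection{}\label{ringel}
\begin{prop} The functor $\Psi$ is an exact equivalence from $\cP\cap\cD_n$ to the category of finite--dimensional graded $H^\dagger$--modules. The object $I_\xi$ is independent of $n$ and is simple in $\cP$.
\end{prop}
\begin{proof} By Lemma \ref{ind}, every finite--dimensional module is the image of an object of $\cP\cap\cD_n$. Let $\cF\in\cD_\cN\cap\cD_n$. The cohomology of $\Psi(\cF)=(\cF\otimes_R^L\cX)^G$ is finitely generated over $Z$ and supported at the origin, and so is finite--dimensional. The truncation triangles of $\Psi(\cF)$ therefore exhibit $\cF$ as a successive extension of objects $\cF_i[-i]$, in increasing order of $i$, with $\cF_i\in\cP$ and $\Psi(\cF_i)=H^i\Psi(\cF)$. Then $\cF_i$ is the $i$--th perverse cohomology of $\cF$. So $\cF$ is perverse iff $\Psi(\cF)$ is a module, which proves the first statement.

Let $\Psi'$ be the functor attached to some $n'\ge n$. By exactness, $\Psi'(I_\xi)$ is a nonzero submodule of $\Psi'(\cA_\xi)$ and a quotient of a shift of $\Psi'(\DD\cA_\xi)$. By Lemma \ref{ind} its socle and head are both shifts of $L_\xi$. Only one such factor occurs in $\Psi'(\cA_\xi)$, so $\Psi'(I_\xi)=L_\xi$. Thus $I_\xi$ does not depend on $n$. Any short exact sequence in $\cP$ lies in $\cD_{n'}$ for large $n'$, and hence $I_\xi$ is simple.
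\end{proof}

Since every object of $\cP$ lies in some $\cD_n$, Proposition \ref{simple} follows, with $\IC_\xi=I_\xi$. By \eqref{mult} and Lemma \ref{two},
$$d_{\eta\xi}(q)=\dim_q\Psi_\eta(\cA_\xi)=t_{\lambda\mu}(q),$$
which is Theorem \ref{main}(i).

\subsection{} We turn to Theorem \ref{main}(ii). Let $\Gamma=\{\nu\in P^+:\nu\le\lambda\}$ and $m\ge\lambda_1+2c$. We use hats for objects attached to the algebra $\widehat\G$ of the same kind and of rank $n+1$. For $\nu\in\Gamma$ put $\hat\nu=(m,\nu_1,\dots,\nu_n)$, and let $\widehat\Gamma$ be the set of dominant weights $\le\hat\lambda$. The map $\nu\mapsto\hat\nu$ identifies $\Gamma$ with the poset of the admissible algebra $H=e\widehat\U_{\widehat\Gamma}e$, and $\hat\nu^{[m]}=\nu^{[m]}$. By \eqref{same} and part (i) for $\widehat\G$,
\begin{equation}\label{hat}t^H_{\hat\lambda\hat\mu}=d_{\lambda^{[m]}\mu^{[m]}}.\end{equation}

The centralizer of $h$ in $\widehat\G$ is $\G\oplus\mathfrak z$, where $\mathfrak z$ is central and has dimension one in each grade $\ge0$. Let $S$ be the symmetric algebra of the positive part of $\mathfrak z$. Since $eV(\hat\nu)\cong V(\nu)$ as $\g$--modules, Section \ref{corner} gives a surjection
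$$H'=\U_\Gamma\otimes S\longrightarrow H.$$
The algebra $H'$ is admissible. The construction of Section \ref{constr} for $H'$ is obtained from that for $\U_\Gamma$ by tensoring with $S$, so $t^{H'}_{\lambda\mu}=t_{\lambda\mu}$.

The module $e\Delta(\hat\nu)$ is generated over $H'$ by its highest weight vector, which is killed by the diagonal matrices of positive grade. It is therefore a quotient of $\Delta(\nu)$. The two have the same dimension by Theorem \ref{known}(ii), so they are isomorphic. By Theorem \ref{known}(iii) the projective modules of $H'$ and $H$ have the same filtration multiplicities, with shifts at most $c$. Moreover
$$\dim_qH'=\sum_{\nu\in\Gamma}\frac{(\dim_q\Delta(\nu))^2\dim_q\A_\nu}{(q)_\infty},\qquad\dim_qH=\sum_{\nu\in\Gamma}\frac{(\dim_q\Delta(\nu))^2\dim_q\A_\nu}{(q)_{m-\nu_1}}.$$
As $\nu_1\le\lambda_1$, the surjection is bijective in grades $\le m-\lambda_1$. Proposition \ref{approx} and \eqref{hat} complete the proof of Theorem \ref{main}.\qed

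\section{Computing the multiplicities}

\subsection{} We prove Theorem \ref{kl}. Identify the Grothendieck group of $\cD$ with the character ring of $G$ over $\Z[q^{\pm1}]$, by sending $\tau_rP_\xi$ to $q^r$ times the character of $E(\xi)$. Then $\DD$ acts by $q\mapsto q^{-1}$ followed by the sign $(-1)^m$. In the twisted case, the Koszul complex of Lemma \ref{tri} and the Weyl character formula give $[\cA_\xi]=v^{s(\xi)}a_\xi$.

We use the following theorem of Bezrukavnikov \cite{B2}, \cite{B3}, which was conjectured in \cite{O}: each element $c_\xi$ is, up to a sign and a power of $v$, the class of a simple perverse coherent sheaf on the nilpotent cone. Comparing leading terms by Proposition \ref{simple}, we find $[\IC_\xi]=v^{s(\xi)}c_\xi$. Hence $d_{\eta\xi}(v^2)=v^{s(\xi)-s(\eta)}p_{\eta\xi}(v)$, and Theorem \ref{main} applies.\qed

\subsection{} We prove Theorem \ref{explicit}(i). For $J\subset\Sigma$ let $\sigma_J$ be the sum of its elements. As $\rho-\sigma_J$ is a weight of $E(\rho)$, the pairing of $\sigma_J$ with a simple coroot is at most $2m$. So if $\zeta$ is dominant and $\eta\le\zeta\le\xi$, all the weights $\zeta-\sigma_J$ are dominant.

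Place $E(\zeta-\sigma_\Sigma)$ at the origin of $\p$, in cohomological degree $|\Sigma|=\frac12\dim\cN$. This is a simple object of $\cP$. The Koszul resolution of the zero section of $\widetilde\cN$ shows that its class in the Grothendieck group of $\cD_\cN$ is
$$q^{|\Sigma|}\sum_{J\subset\Sigma}(-q^{-1})^{|J|}[\cA_{\zeta-\sigma_J}].$$
By Proposition \ref{simple} the object must be $\tau_{|\Sigma|}\IC_\zeta$. Therefore $\sum_J(-q^{-1})^{|J|}d_{\eta,\zeta-\sigma_J}=\delta_{\eta\zeta}$. The coefficients of $x^{\zeta-\eta}$ in $\prod_{\alpha\in\Sigma}(1-q^{-1}x^\alpha)^{-1}$ satisfy the same recursion, and both families vanish unless $\zeta\ge\eta$. Induction on $\zeta$ gives the result.\qed

\subsection{}\label{regular} From now on we are in the untwisted case. Theorem \ref{explicit}(ii) follows from Theorem \ref{main}(i) and the next statement.

\begin{prop} Suppose that $\eta_1-\eta_m\le1$ and $\xi\ge\eta$, and let $k=(|\xi|-|\eta|)/2$. Then
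$$d_{\eta\xi}(q)=q^{-(m-1)k-\sum_j\binom{\eta'_j}2}K_{(|\eta|+k,k),\,\xi}(q).$$
\end{prop}
\begin{proof} Identify $E$ with $\C^2\otimes\C[z]/(z^m)$, the symplectic form being the coefficient of $z^{m-1}$ in the determinant. Multiplication by $z$ lies in the dense orbit $O$ of $\cN$. A Levi subgroup of its stabilizer in $G\times\C^\times$ consists of the pairs $(g,q)\in GL_2\times\C^\times$ with $q^{m-1}\det g=1$, acting on $E$ by $u\otimes z^j\mapsto q^jgu\otimes z^j$. Let $y_1,y_2$ be the eigenvalues of such an element on $(\ker z)^*$, so that $y_1y_2=q^{1-m}$. Up to shift, the irreducible equivariant bundles on $O$ are the $\mathcal V_j$, $j\ge0$, whose fibres have the Schur functions $s_{(j)}(y_1,y_2)$ as characters.

The map $\pi$ is smooth over $O$. Its fibre at $z$ consists of the isotropic flags $0=F_0\subset\dots\subset F_m\subset E$ with $zF_a\subset F_{a-1}$, and $\cO(\xi)=\bigotimes_a(F_a/F_{a-1})^{-\xi_a}$. Every $z$--stable subspace of dimension at most $m$ is isotropic, so the fibre is a tower of $m$ projective lines. Passing from $E$ to its quotient by the $i$--th eigenline of $\ker z$ replaces $y_i$ by $qy_i$. By the fixed point formula, the fibre of $\cA_\xi$ at $z$ has character $J_{\xi_1}\cdots J_{\xi_m}1$, where
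$$(J_af)(y_1,y_2)=\frac{y_1^{a+1}f(qy_1,y_2)-y_2^{a+1}f(y_1,qy_2)}{y_1-y_2}.$$
These are Jing's creation operators for the modified Hall--Littlewood polynomials, in the form given by Garsia \cite{G}. The character is therefore
$$\sum_\kappa K_{\kappa\xi}(q)s_\kappa(y_1,y_2)=\sum_{\substack{j,l\ge0\\ j+2l=|\xi|}}q^{-(m-1)l}K_{(j+l,l),\xi}(q)\,s_{(j)}(y_1,y_2).$$
The coefficient of $s_{(j)}$ is the graded multiplicity of $\IC(O,\mathcal V_j)$ in $\cA_\xi$, and this holds for every dominant $\xi$.

Take $j=|\eta|$, and let $\zeta$ be such that $\IC(O,\mathcal V_j)$ is a shift of $\IC_\zeta$. This object occurs in $\cA_\zeta$, so $|\zeta|-|\eta|$ is even and nonnegative. Since the parts of $\eta$ differ by at most one, this implies $\zeta\ge\eta$. The object also occurs in $\cA_\eta$, with multiplicity $K_{(j),\eta}(q)=q^r$, where $r=\sum_i\binom{\eta'_i}2$. So $\zeta=\eta$ and $\IC_\eta=\tau_r\IC(O,\mathcal V_j)$, and the formula follows.
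\end{proof}

\subsection{} It remains to prove Theorem \ref{explicit}(iii). For $\lambda=a\omega_1$ and $m\ge a$, the weight $\eta=\lambda^{[m]}=(n^{m-a},(n-1)^a)$ satisfies the hypothesis of Proposition \ref{regular}. Put $\xi=\mu^{[m]}$. Then $\xi'_i=m-\mu_{n+1-i}$ for $i\le n$ and $\xi'_i=0$ for $i>n$, and similarly for $\eta$. The formula of Kirillov and Reshetikhin \cite{KiR} reads
$$K_{(|\eta|+k,k),\xi}(q)=\sum_{|\nu|=k}q^{\sum_i\left(\binom{\xi'_i-\nu'_i}2+\binom{\nu'_i}2\right)}\prod_i\frac{(q)_{p_i+\nu'_i-\nu'_{i+1}}}{(q)_{p_i}(q)_{\nu'_i-\nu'_{i+1}}},\qquad p_i=\sum_{j\le i}(\xi'_j-2\nu'_j),$$
where the sum is over the partitions $\nu$ with all $p_i\ge0$.

As $m\to\infty$ all the $p_i$ tend to infinity, and the product tends to $\prod_i(q)_{\nu'_i-\nu'_{i+1}}^{-1}$. The power of $q$ in front of this product in $d_{\eta\xi}$ has exponent
$$\tfrac12\sum_i\big((\xi'_i-\nu'_i)^2+(\nu'_i)^2-(\eta'_i)^2\big)-mk.$$
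This is an affine function of $m$ with slope $\sum_{i>n}\nu'_i$. So only the partitions with $\nu_1\le n$ survive in the limit. For these, put $k_i=\nu'_{n+1-i}$. The exponent is then $\frac12\big(\sum_i(\mu_i+k_i)^2+\sum_ik_i^2-a^2\big)$, and Theorem \ref{main}(ii) gives the stated formula.\qed

\end{document}
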